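\documentclass[11pt]{amsart}
\usepackage{amssymb, hyperref}

\DeclareMathOperator{\bin}{bin}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title{Counting chiral partitions with dominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symmetric group, determinants, chiral partitions, domino tableaux, $2$-quotients}
\subjclass[2020]{05E10, 20C30, 05A17, 05A15}

\begin{document}
\begin{abstract}
  We give a short proof of the formula of Ayyer, Prasad and Spallone for the number of irreducible representations of $S_n$ whose determinant is the sign character.
  Counting tableaux two cells at a time shows that the determinant is governed by a single product attached to the $2$-quotient.
  Their refinement by the $2$-adic valuation of the dimension, and their description in terms of $2$-core towers, follow from the same argument.
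\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}
Let $\lambda$ be a partition of $n\geq 2$, let $\rho_\lambda$ be the irreducible complex representation of $S_n$ that it indexes, and let $f_\lambda$ be the dimension of $\rho_\lambda$.
The group $S_n$ has only two characters of degree one, and $\det\circ\rho_\lambda$ is one of them.
Following Ayyer, Prasad and Spallone \cite{APS}, we call $\lambda$ \emph{chiral} when this is the sign character, and write $b(n)$ for the number of chiral partitions of $n$.

The problem of finding $b(n)$ goes back to L.~Solomon and is recorded by Stanley \cite[Exercise~7.55]{ec2}.
For $n=2,3,\dotsc$ the values are
\begin{displaymath}
  1, 2, 3, 5, 4, 8, 12, 20, 8, 16, 24, 40, 32, 64, 88, 152,\dotsc.
\end{displaymath}
The problem was solved in \cite{APS}, in terms of the binary expansion
\begin{equation}
  \label{eq:binary}
  n = \epsilon + 2^{k_1} + \dotsb + 2^{k_r},\qquad \epsilon \in \{0, 1\},\quad 0<k_1<\dotsb <k_r.
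\end{equation}
\begin{theorem}[{\cite[Theorem~1]{APS}}]
  \label{theorem:all}
  For $n\geq 2$ as in \eqref{eq:binary},
  \begin{displaymath}
    b(n) = 2^{k_2+\dotsb + k_r}\Big(2^{k_1-1} + \sum_{v=1}^{k_1-1} 2^{(v+1)(k_1-2) - \binom v2} + \epsilon 2^{\binom{k_1}2}\Big).
  \end{displaymath}
\end{theorem}
Each summand has a meaning of its own.
Let $v_2$ be the $2$-adic valuation, and let $b_v(n)$ count the chiral partitions $\lambda$ of $n$ with $v_2(f_\lambda)=v$.
\begin{theorem}[{\cite[Theorem~2]{APS}}]
  \label{theorem:refined}
  For $n\geq 2$ as in \eqref{eq:binary},
  \begin{displaymath}
    b_v(n) = 2^{k_2+\dotsb+k_r}\times
    \begin{cases}
      2^{k_1-1} & \text{if } v =0,\\
      2^{(v+1)(k_1-2)-\binom v2} &\text{if } 0<v<k_1,\\
      \epsilon 2^{\binom{k_1}2} &\text{if } v = k_1,\\
      0 &\text{if } v> k_1.
    \end{cases}
  \end{displaymath}
\end{theorem}
We derive both theorems from the following parity criterion, which has a short direct proof.
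Our conventions for cores and quotients are fixed in Section~\ref{sec:quotient}.
\begin{theorem}
  \label{theorem:parity}
  Let $\lambda$ be a partition of $n=2m+\epsilon$, where $m\geq 1$ and $\epsilon\in\{0,1\}$, with $2$-core $\kappa$ and $2$-quotient $(\lambda^0,\lambda^1)$.
  Put $\alpha=\lambda^\epsilon$ and $\beta=\lambda^{1-\epsilon}$.
  \begin{enumerate}
  \item[(a)] $f_\lambda$ is odd if and only if $|\kappa|\leq 1$ and $\binom{m}{|\beta|}f_\alpha f_\beta$ is odd.
  \item[(b)] $\lambda$ is chiral if and only if $|\kappa|\leq 3$ and $\binom{m-1}{|\beta|}f_\alpha f_\beta$ is odd.
  \end{enumerate}
\end{theorem}
Part (a) is a recursive form of Macdonald's criterion for odd dimension \cite{macdonald}.
Part (b), for $\kappa=\emptyset$, was found by Ghosh and Spallone \cite[Section~4.4]{GS}, who deduced it from the classification of chiral partitions in \cite{APS}.
The contribution of this note is to prove (b) first, for all cores, so that the enumeration and the classification become consequences of it.

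The proof in \cite{APS} is the only earlier one known to us; the later accounts \cite{survey, GS} rely on it.
It begins with the formula for the character value at a transposition, and follows sums of contents modulo powers of two as rim-hooks are removed.
Using $2$-core towers, and a formula for $v_2(f_\lambda)$ in terms of them, it reduces to $n=2^k+\epsilon$, and then decides chirality separately in five ranges of $v_2(f_\lambda)$.
None of these steps is needed here.
Our proof of Theorem~\ref{theorem:all} uses the branching rule, the defining properties of the $2$-quotient, and the parity of binomial coefficients.
Theorem~\ref{theorem:refined} needs the hook-length formula as well.

The tools themselves are well known.
Cancelling standard tableaux in pairs until only domino tableaux remain is a basic method in the study of sign-imbalance; see White \cite{white}, Stanley \cite{stanley-sign} and, for skew shapes, Lam \cite{lam}.
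Modulo $2$ it expresses the congruence $p_1^2\equiv p_2$ between power sums, and so is related to Stanley's derivation of Macdonald's count from symmetric functions \cite{stanley-cong}.
The enumeration of domino tableaux by means of the $2$-quotient is also classical \cite[Section~2.7]{JK}.

Theorem~\ref{theorem:parity} is proved in Section~\ref{sec:tableaux}, and Theorems~\ref{theorem:all} and~\ref{theorem:refined} in Section~\ref{sec:proof}.
In Section~\ref{sec:towers} we read off the classification by $2$-core towers.

\section{$2$-core and $2$-quotient of a Partition}
\label{sec:quotient}
A \emph{domino} is a pair of cells with a common edge.
A \emph{$2$-core} is a partition from which no domino can be removed so as to leave a partition.
The $2$-cores with at most three cells are $\emptyset$, $(1)$ and $(2,1)$.
To each partition $\lambda$ are attached a $2$-core $\kappa$ and a pair of partitions $(\lambda^0,\lambda^1)$, its \emph{$2$-quotient}, with the following standard properties (see \cite[Section~2.7]{JK} or \cite[Section~3]{olsson}).
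\begin{enumerate}
\item[(Q1)] The map $\lambda\mapsto(\kappa,\lambda^0,\lambda^1)$ is a bijection onto the set of triples consisting of a $2$-core and two partitions, and $|\lambda|=|\kappa|+2|\lambda^0|+2|\lambda^1|$.
\item[(Q2)] Under this bijection, removing a domino from $\lambda$ corresponds to keeping $\kappa$ and removing one cell from either $\lambda^0$ or $\lambda^1$.
\item[(Q3)] Counted with multiplicity, the even hook-lengths of $\lambda$ are the doubles of the hook-lengths of $\lambda^0$ and $\lambda^1$.
\end{enumerate}
We recall the construction, in order to fix the order of the two components.
Encode $\lambda=(\lambda_1,\lambda_2,\dotsc)$ by the infinite set $B(\lambda)=\{\lambda_s-s\mid s\geq 1\}$.
The hook-lengths are the positive differences $x-y$ with $x\in B(\lambda)$ and $y\notin B(\lambda)$.
Removing a cell moves an element of $B(\lambda)$ down by $1$ to a vacant position, and removing a domino moves one down by $2$.
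For $\delta\in\{0,1\}$, the set $\{x\mid 2x+\delta\in B(\lambda)\}$ is a translate of $B(\lambda^\delta)$ for a unique partition $\lambda^\delta$.
Moving the elements of $B(\lambda)$ down by $2$ for as long as possible gives $B(\kappa)$.
Properties (Q1)--(Q3) come from considering even and odd positions separately.

We shall need one example.
For $\epsilon\in\{0,1\}$, removing the bottom domino from the column $(1^{2+\epsilon})$ moves $-\epsilon$ to $-\epsilon-2$, and leaves a $2$-core.
Hence:
\begin{enumerate}
\item[(Q4)] The column $\mu=(1^{2+\epsilon})$ has a $2$-core of size $\epsilon$, and $\mu^\epsilon=(1)$, $\mu^{1-\epsilon}=\emptyset$.
\end{enumerate}

\section{Counting Tableaux Modulo Two}
\label{sec:tableaux}
Let $f_{\lambda/\mu}$ be the number of chains of partitions that lead from $\mu$ to $\lambda$ by adding one cell at a time.
These are the standard tableaux of shape $\lambda/\mu$; there are none unless $\mu\subseteq\lambda$.
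By the branching rule, $f_{\lambda/\mu}$ is the multiplicity of $\rho_\mu$ in the restriction of $\rho_\lambda$ to $S_{|\mu|}$.
In particular $f_\lambda=f_{\lambda/\emptyset}$ (so $f_\emptyset=1$), and a transposition acts in $\rho_\lambda$ with the eigenvalue $-1$ occurring $f_{\lambda/(1,1)}$ times.
So, as in \cite[Section~3]{APS},
\begin{equation}
  \label{eq:chiral}
  \lambda \text{ is chiral}\iff f_{\lambda/(1,1)} \text{ is odd}.
\end{equation}

\begin{lemma}
  \label{lemma:domino}
  Let $|\lambda|-|\mu|=2w$, with $w\geq 0$ an integer.
  If $\lambda$ and $\mu$ have different $2$-cores, then $f_{\lambda/\mu}$ is even.
  If they have the same $2$-core, then for either $\delta\in\{0,1\}$,
  \begin{displaymath}
    f_{\lambda/\mu}\equiv \binom{w}{|\lambda^\delta|-|\mu^\delta|}f_{\lambda^0/\mu^0}\,f_{\lambda^1/\mu^1} \pmod 2.
  \end{displaymath}
\end{lemma}
\begin{proof}
  Build $\lambda$ from $\mu$ in $w$ steps of two cells each.
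  The two cells of a step can be added in exactly one order if they form a domino, and in both orders if they do not.
  Modulo $2$, therefore, $f_{\lambda/\mu}$ counts the chains from $\mu$ to $\lambda$ that add one domino at a time.
  By (Q2), there is no such chain if the cores differ.
  If they agree, such a chain amounts to a cell-by-cell chain from $\mu^0$ to $\lambda^0$, another from $\mu^1$ to $\lambda^1$, and a choice of which of the $w$ steps take place in component $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:parity}]
  Note that $|\kappa|\equiv\epsilon\pmod 2$.
  For (a), apply Lemma~\ref{lemma:domino} with $\mu$ the unique partition of $\epsilon$.
  This is a $2$-core, its quotient is $(\emptyset,\emptyset)$, and $f_{\lambda/\mu}=f_\lambda$.

  For (b), we use the identity
  \begin{displaymath}
    f_{\lambda/(1,1)} = f_{\lambda/(1^{2+\epsilon})} + \epsilon f_{\lambda/(2,1)},
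  \end{displaymath}
  which for $\epsilon=1$ sorts the chains by their first step.
  By Lemma~\ref{lemma:domino} and (Q4), the first term on the right is even unless $|\kappa|=\epsilon$, in which case it is congruent to $\binom{m-1}{|\beta|}f_{\alpha/(1)}f_\beta$.
  Here $f_{\alpha/(1)}$ may be replaced by $f_\alpha$: the two differ only for $\alpha=\emptyset$, and then $|\beta|=m$ and the binomial coefficient vanishes.
  By Lemma~\ref{lemma:domino} again, the second term is even unless $\kappa=(2,1)$, in which case it too is congruent to $\binom{m-1}{|\beta|}f_\alpha f_\beta$.
  Now (b) follows from \eqref{eq:chiral}.
\end{proof}

\section{Proof of Theorems~\ref{theorem:all} and~\ref{theorem:refined}}
\label{sec:proof}
We keep the notation of Theorem~\ref{theorem:parity}, and write $i=|\alpha|$, $j=|\beta|$ and $k=k_1$.
For an integer $x\geq 0$, let $\bin(x)$ be the set of exponents in its binary expansion.
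By Lucas's theorem (see \cite{fine}), $\binom{x+y}{y}$ is odd precisely when $\bin(x+y)$ is the disjoint union $\bin(x)\sqcup\bin(y)$.

Let $a(n)$ be the number of partitions $\lambda$ of $n$ with $f_\lambda$ odd.
We first recover its value, which is due to Macdonald \cite{macdonald} and McKay \cite{mckay}.
\begin{lemma}
  \label{lemma:odd}
  For all $n\geq 0$, we have $a(n)=\prod_{s\in\bin(n)}2^s$.
\end{lemma}
\begin{proof}
  This is clear for $n\leq 1$.
  For $n=2m+\epsilon\geq 2$, Theorem~\ref{theorem:parity}(a), (Q1) and induction give
  \begin{displaymath}
    a(n)=\sum_{\bin(i)\sqcup\bin(j)=\bin(m)}a(i)a(j)=\prod_{s\in\bin(m)}2^{s+1}=\prod_{s\in\bin(n)}2^s,
  \end{displaymath}
  since each $s\in\bin(m)$ can be given to $i$ or to $j$, and contributes a factor $2^s$ either way.
\end{proof}

\begin{lemma}
  \label{lemma:valuation}
  Let $\lambda$ be chiral.
  If $|\kappa|=\epsilon$, then $i\geq 1$ and $v_2(f_\lambda)=k-1-v_2(i)$.
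  If $\kappa=(2,1)$, then $v_2(f_\lambda)=k$.
\end{lemma}
\begin{proof}
  The hook-length formula \cite{FRT} says that the product of the hook-lengths of $\lambda$ is $n!/f_\lambda$.
  The even factors of $n!$ have product $2^m m!$.
  By (Q3), the even hook-lengths have product $2^{i+j}\,i!\,j!/(f_\alpha f_\beta)$.
  So $f_\lambda$ has the same valuation as
  \begin{displaymath}
    2^{m-i-j}\frac{m!}{i!\,j!}f_\alpha f_\beta.
  \end{displaymath}
  By Theorem~\ref{theorem:parity}(b), $N=\binom{m-1}{j}f_\alpha f_\beta$ is odd; in particular $j<m$.
  If $|\kappa|=\epsilon$, then $i+j=m$ and the displayed number is $mN/i$.
  If $\kappa=(2,1)$, then $i+j=m-1$ and it is $2mN$.
  Finally, $v_2(m)=k-1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{theorem:all} and~\ref{theorem:refined}]
  By Theorem~\ref{theorem:parity}(b) and (Q1), we must sum $a(i)a(j)$ over the pairs $(i,j)$ with $\binom{m-1}{j}$ odd, where $i+j=m$ if $|\kappa|=\epsilon$, and $i+j=m-1$ if $\kappa=(2,1)$.
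  Put $P=2^{k_2+\dotsb+k_r}$ and
  \begin{displaymath}
    D=\bin(m-1)=\{0,\dotsc,k-2\}\cup\{k_2-1,\dotsc,k_r-1\}.
  \end{displaymath}
  As in Lemma~\ref{lemma:odd}, an exponent $s$ that may be given freely to either $i$ or $j$ contributes a factor $2^{s+1}$ to such a sum.

  Suppose first that $|\kappa|=\epsilon$.
  The condition on $(i,j)$ is that $i\geq 1$ and $\bin(i-1)\sqcup\bin(j)=D$.
  Let $t=v_2(i)$.
  This is the least exponent missing from $\bin(i-1)$, and $\bin(i)$ is obtained from $\bin(i-1)$ by replacing $0,\dotsc,t-1$ with $t$.
  Since $k-1\notin D$, we have $0\leq t\leq k-1$.
  The pairs with a given $t$ are therefore obtained as follows:
  \begin{quote}
    Give the exponent $t$ to $i$, and also to $j$ if $t<k-1$.
    Then give each element of $D$ greater than $t$ to exactly one of $i$ and $j$.
  \end{quote}
  By Lemma~\ref{lemma:valuation}, the resulting partitions have $v_2(f_\lambda)=v$, where $v=k-1-t$.
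  For $v=0$ their number is $2^{k-1}P$.
  For $0<v<k$ it is
  \begin{displaymath}
    2^t\cdot 2^t\cdot P\prod_{s=t+1}^{k-2}2^{s+1}
    =2^{2(k-1-v)+(v-1)k-\binom v2}P
    =2^{(v+1)(k-2)-\binom v2}P.
  \end{displaymath}

  Suppose next that $\kappa=(2,1)$, which requires $\epsilon=1$.
  The condition is now $\bin(i)\sqcup\bin(j)=D$.
  This gives $\prod_{s\in D}2^{s+1}=2^{\binom k2}P$ partitions, all with $v_2(f_\lambda)=k$ by Lemma~\ref{lemma:valuation}.

  This proves Theorem~\ref{theorem:refined}, and adding the counts proves Theorem~\ref{theorem:all}.
\end{proof}
For example, let $n=9$, so that $m=4$ and $\binom 3j$ is odd for $0\leq j\leq 3$.
Since $a(0),\dotsc,a(4)$ are $1,1,2,2,4$, the core $(1)$ contributes $\sum_{j=0}^3 a(4-j)a(j)=12$, and the core $(2,1)$ contributes $\sum_{j=0}^3a(3-j)a(j)=8$.
Thus $b(9)=20$.
\begin{remark*}
  Lemma~\ref{lemma:valuation} serves only to attach a value of $v_2(f_\lambda)$ to each family that was counted.
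  For Theorem~\ref{theorem:all} it can be omitted, along with (Q3) and the hook-length formula.
\end{remark*}

\section{$2$-core Towers of Chiral Partitions}
\label{sec:towers}
The \emph{$2$-core tower} of $\lambda$ is defined recursively.
Row $0$ is the $2$-core $\kappa$.
Row $s+1$ has two halves, numbered $0$ and $1$, and half $\delta$ is row $s$ of the tower of $\lambda^\delta$.
If row $s$ has $w_s$ cells in all, then $|\lambda|=\sum_s w_s2^s$ by (Q1).
\begin{theorem}[{\cite[Theorem~6]{APS}}]
  \label{theorem:towers}
  Let $n\geq 2$ be as in \eqref{eq:binary}, and let $k=k_1$.
  A partition $\lambda$ of $n$ is chiral precisely when its tower has one cell in each of the rows $k_2,\dotsc,k_r$, and its remaining cells are placed in one of these ways:
  \begin{enumerate}
  \item $\epsilon$ cells in row $0$, and one cell in half $\epsilon$ of row $k$;
  \item for some $0<v<k$: $\epsilon$ cells in row $0$, one cell in each half of row $k-v$, and one cell in each of the rows $k-v+1,\dotsc,k-1$;
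  \item with $\epsilon=1$: three cells in row $0$, and one cell in each of the rows $1,\dotsc,k-1$.
  \end{enumerate}
  The value of $v_2(f_\lambda)$ is $0$, $v$ and $k$ respectively.
\end{theorem}
\begin{proof}
  If no row of the tower of a partition $\mu$ has more than one cell, then its occupied rows are those in $\bin(|\mu|)$.
  It follows by induction, from Theorem~\ref{theorem:parity}(a) and Lucas's theorem, that these are exactly the partitions with $f_\mu$ odd.
  Thus $f_\alpha f_\beta$ is odd precisely when no half-row of the tower of $\lambda$ has more than one cell.
  In that case row $s+1$ has a cell in half $\epsilon$ if and only if $s\in\bin(i)$, and a cell in the other half if and only if $s\in\bin(j)$.
  The three families of Section~\ref{sec:proof}, namely $t=k-1$, $t=k-1-v$ with $0<v<k$, and $\kappa=(2,1)$, now become the three placements listed.
\end{proof}

\end{document}
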